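# The Space Complexity of Directed Connectivity Certificates on Every Hereditary Class

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which classes of digraphs admit space-efficient streaming algorithms for reachability and for $k$-node strong connectivity certificates. Earlier few-pass algorithms handle tournaments, near-tournaments and digraphs of small independence number. Chen, Cheung, Lin and Tsai proposed the independence number as a complexity-characterizing parameter.

We characterize the space complexity of certificates for every class closed under node deletion and for every $k$. Up to polylogarithmic factors and a growth condition, it is the logarithm of the number of different connectivity relations that occur in the class. This bound is attained by a non-uniform algorithm with $O(\log n/\log\log n)$ turnstile passes.

We also prove two structural classifications with polynomial-time algorithms. A finite family of forbidden induced subgraphs forces near-linear-size certificates if and only if it contains a forest and a complete bipartite graph. Reachability in orientations of a hereditary class takes constantly many passes and $O(n^{2-\varepsilon})$ space, for some $\varepsilon>0$, if and only if the class omits a bipartite graph. Two passes then suffice, and we determine when one does.

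Finally, in the CONGEST model we compute strongly connected components in $\tilde O(\alpha^2)$ rounds for independence number $\alpha$. The previous bound was $\tilde O(\sqrt n)$ even for constant $\alpha$.

## 1 Introduction

This paper concerns the memory needed to preserve the connectivity of a digraph whose arcs arrive in a stream. For distinct nodes $s,t$ of a digraph $G$, write $\kappa_{st}(G)$ for the largest number of internally node-disjoint $s$–$t$ paths. A spanning subgraph $H$ is a *$k$-node strong connectivity certificate*, or *$k$-certificate*, if
$$\kappa_{st}(H)\ge \min\{k,\kappa_{st}(G)\}\qquad\text{for all } s\ne t .$$
A $1$-certificate is a subgraph with the same transitive closure. Certificates yield strongly connected components (SCCs), topological orderings, small cuts and arc-disjoint branchings [CCLT26].

In general digraphs, even $s$–$t$ reachability needs $n^{2-o(1)}$ space with $o(\sqrt{\log n})$ passes [CKP+21]. Research on few-pass algorithms has therefore turned to restricted inputs: tournaments [CGMV20, BJW22], digraphs close to tournaments [GK24], and digraphs of independence number at most $\alpha$ [CLT25, CCLT26].

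Chen, Cheung, Lin and Tsai [CCLT26] seek a parameter that marks the boundary between easy and hard inputs, and they put forward $\alpha$. For constant $k$ and logarithmically many passes, their bounds are nearly tight for the class of all digraphs with a given $\alpha$. But $\alpha$ does not separate easy classes from hard ones. Planar, chordal and complete bipartite graphs can all have linear independence number, just like the layered graphs used in lower bounds.

We locate the boundary among all *hereditary* classes, meaning classes closed under isomorphism and node deletion.

### 1.1 Main Results

The *$k$-closure* $\mathrm{cl}_k(G)$ is the set of pairs $(u,v)$, $u\neq v$, such that $u$ still reaches $v$ after any fewer than $k$ other nodes are deleted. For $k=1$ it is the transitive closure. For a class $\mathcal C$ of digraphs, let $N_k(m)$ count the distinct $k$-closures of its members on the node set $[m]$. Define the *closure entropy per node* by
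$$h_k(n)=\max\Big\{1,\ \max_{m\le n}\frac{\log N_k(m)}{m}\Big\}.$$

Space is measured in bits. The output is written after the last pass to a write-only tape, so a certificate may be held in compressed form.

**Theorem 1.1.** *Let $\mathcal C$ be a hereditary class of digraphs, let $k,p\in\mathbb N$, and put $h=h_k(n)$.*

*(a) A non-uniform $p$-pass turnstile algorithm computes, with high probability, a $k$-certificate of any $n$-node member of $\mathcal C$ in $\tilde O(h^{1-1/p}n^{1+1/p})$ space. The hidden factors do not depend on $\mathcal C$, $k$ or $p$.*

*(b) Every algorithm for this task needs $\Omega(\log N_k(n))$ space, even with unlimited insertion-only passes.*

*Consequently, whenever $f(n)/n\ge1$ is nondecreasing, $k$-certificates on $\mathcal C$ can be computed in $\tilde O(f(n))$ space if and only if $\log N_k(n)=\tilde O(f(n))$. In that case $O(\log n/\log\log n)$ passes suffice.*

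Part (b) is a counting bound. The content of the theorem is that no hereditary class has any further obstacle. This holds even when the class has $2^{\Theta(n^2)}$ members and its certificates need $\Theta(n^2)$ arcs.

When sparse certificates exist, the algorithm becomes uniform and efficient. Call an arc $(u,v)$ of $G$ *critical* if $\kappa_{uv}(G)\le k$. Critical arcs lie in every $k$-certificate. Let $\tau_k(G)$ be the least $\tau\ge1$ such that every induced subgraph $G[X]$ has at most $\tau|X|$ arcs that are critical in $G[X]$.

**Theorem 1.2.** *Given $\tau$ with $\tau_k(G)\le\tau\le n$, a polynomial-time $p$-pass turnstile algorithm computes a $k$-certificate of $G$ with high probability, stored explicitly, in $\tilde O(\tau^{1-1/p}n^{1+1/p})$ space.*

With a single pass, the relevant quantity is the number of underlying undirected graphs.

**Theorem 1.3.** *Let a class $\mathcal G$ of undirected graphs have $g(n)$ members on $[n]$. In one turnstile pass, computing the transitive closure of an orientation of a member of $\mathcal G$ needs $\Omega(\log g(n)/\log n)$ space. A non-uniform algorithm does it in $O(\log g(n)+n\log n)$ space.*

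The next two theorems describe the easy classes by forbidden subgraphs. A digraph is *$\mathcal F$-free* if its underlying graph has no induced subgraph in $\mathcal F$. Edgeless graphs count as complete bipartite.

**Theorem 1.4.** *Let $\mathcal F$ be a finite family of graphs.*

*(a) If $\mathcal F$ contains a forest and a complete bipartite graph, then $\mathcal F$-free digraphs have $\tau_k=O_{\mathcal F}(k)$. Hence Theorem 1.2 computes their $k$-certificates in $\tilde O(k^{1-1/p}n^{1+1/p})$ space.*

*(b) Otherwise, for some $\varepsilon>0$, there are $\mathcal F$-free digraphs all of whose certificates have $\Omega(n^{1+\varepsilon})$ arcs.*

**Theorem 1.5.** *Let $\mathcal G$ be a hereditary class of graphs. Consider $s$–$t$ reachability in orientations of its members, in the insertion-only model. For some $\varepsilon>0$, exactly one of the following holds.*

*(a) $\mathcal G$ omits a bipartite graph, a co-bipartite graph and a split graph. Then one pass and $O(n^{2-\varepsilon})$ space suffice.*

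*(b) $\mathcal G$ omits a bipartite graph, but contains all co-bipartite graphs or all split graphs. Then one pass needs $\Omega(n^2)$ space, while two passes and $O(n^{2-\varepsilon})$ space suffice.*

*(c) $\mathcal G$ contains all bipartite graphs. Then $o(\sqrt{\log n})$ passes need $n^{2-o(1)}$ space.*

*The algorithms are randomized, run in polynomial time, and determine the whole transitive closure.*

#### 1.1.1 The Role of the Independence Number

Bounding $\alpha$ amounts to forbidding an edgeless graph. That graph is both a forest and a complete bipartite graph, so Theorem 1.4 explains why the bound gives sparse certificates. Theorem 1.5 shows that near-quadratic hardness for two or more passes requires much more than large independent sets: the class must contain every bipartite graph.

The characterization has three limits.

- The algorithms of Theorems 1.1 and 1.3 take exponential time and consult a read-only table describing the class. Our lower bounds allow such tables, and the algorithms of Theorems 1.2 and 1.4–1.6 need none.
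- Closure entropy characterizes certificates and transitive closure. A single reachability query may be cheaper.
- We do not claim that the dependence on $p$ is optimal.

### 1.2 Applications in the Streaming and Distributed Models

The following bounds hold for $k$-certificates with $O(\log n)$ turnstile passes.

| Underlying graphs | Space | Polynomial time | Reference |
|---|---|---|---|
| Independence number at most $\alpha$ | $\tilde O(k\alpha n)$ | yes | Cor. 6.2 |
| Chordal, claw-free or disk graphs | $\tilde O(kn)$ | yes | Cor. 6.2 |
| No induced copy of a fixed tree or of $K_{s,s}$ | $\tilde O(kn)$ | yes | Thm. 1.4 |
| Hereditary with $2^{O(n\log n)}$ members, e.g. cographs | $\tilde O(kn)$ | no | Cor. 6.6 |
| Hereditary and omitting a bipartite graph | $\tilde O(kn^{2-\varepsilon})$ | no | Cor. 6.6 |

For reachability and SCCs, it is enough to exclude a long induced path.

**Theorem 1.6.** *Suppose the underlying graph of $G$ has no induced path with $t$ edges, where $t$ is given. With high probability, the SCCs of $G$ and the nodes reachable from a given set can be computed*

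*(a) in $O(t\log^5 n)$ insertion-only passes and $O(n\log n)$ space;*

*(b) in $O(t^2\log^5 n)$ CONGEST rounds.*

*For independence number $\alpha$, one may take $t=2\alpha$.*

#### 1.2.1 Comparison to Previous Works

The closest work is [CCLT26], which builds on [CLT25]. It uses $\tilde O(k^{1-1/p}\alpha n^{1+1/p})$ space in insertion-only streams, and $1/p$ weakens to $O(1/\sqrt p)$ under deletions. Corollary 6.2 gives $\tilde O((k\alpha)^{1-1/p}n^{1+1/p})$ under deletions. Their algorithm is deterministic for $k=1$, and for small $p$ its output is smaller than ours. Their CONGEST bound for SCCs is $\tilde O(\sqrt n+n^{1/3+o(1)}\alpha^{2/3})$.

For general digraphs, recent semi-streaming algorithms use $n^{1/3+o(1)}$ passes for reachability [HLMT26] and reduce SCCs to reachability [GJ26]. We do not improve these general bounds.

Montealegre, Perez-Salazar, Rapaport and Todinca [MPRT17] use fingerprints to reconstruct a graph from a hereditary class, at a cost governed by the number of *graphs* in the class. The upper bound of Theorem 1.3 uses that idea. Theorem 1.1 pays only for the number of *closures*. A closure is not a linear function of the stream, so it cannot be fingerprinted directly.

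Several other ingredients have earlier sources.

- Discarding what a random sample already implies goes back to [CS89, KKT95]. Node sampling for $k$-connectivity is from [GMT15].
- That an underlying graph and a degree sequence determine reachability is classical. It is used for tournaments in [GK24] and for cut queries in [BTN26].
- Theorem 1.4(a) resembles the theorem of Kierstead and Penrice [KP94] on graphs with no induced copy of a tree and no $K_{s,s}$ *subgraph*. Our graphs may be dense.
- Decompositions that preserve short cycles appear in [PRS+18], and related decompositions are used to shorten paths in [HJS25]. Our version combines random radii and ranks [CKR04] with a pivot analysis in the style of [Fin18].

## 2 Notation and Preliminaries

Logarithms are binary, $\tilde O$ hides powers of $\log n$, and $n$ is sufficiently large. We may assume $k\le n$. "With high probability" means with probability $1-O(1/n)$. Lower bounds allow error $1/3$. In a turnstile stream arcs are inserted and deleted, and any promise concerns the final digraph.

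We use three standard tools.

- **Chernoff bound.** A sum of independent $0/1$ variables with mean at most $r/2$ exceeds $r$ with probability at most $e^{-r/6}$.
- **Sparse recovery.** A set of at most $m$ pairs of nodes can be recovered in polynomial time from a linear sketch of $\tilde O(m)$ bits, by syndrome decoding.
- **Fingerprints.** Number the pairs of nodes by integers in $[n^2]$. For a random $z\in\mathbb F_{2^w}$, the fingerprint of a set $F$ is $\sum_{e\in F}z^e$. It can be maintained under insertions and deletions in $O(w)$ space, and two distinct sets collide for at most $n^2$ values of $z$. Suppose $F$ lies in a family of at most $2^\ell$ sets, both fixed before $z$ is drawn. With $w=\ell+\lceil5\log n\rceil$, the fingerprint identifies $F$ in the family with probability at least $1-n^{-3}$.

### 2.1 Graph Theory

Digraphs have no loops or parallel arcs, but may have $2$-cycles. An *orientation* has no $2$-cycles. We identify a digraph with its arc set, and a *pair* is an ordered pair of distinct nodes. Adjacency, independence and connectedness refer to the underlying graph.

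A graph is *co-bipartite* if its nodes split into two cliques, and *split* if they split into a clique and an independent set. Its *VC-dimension* is that of its family of closed neighbourhoods. Besides Menger's theorem, we need the following results.

**Theorem 2.1** (Kővári–Sós–Turán [KST54]). *An $a\times b$ zero-one matrix with no all-one $s\times s$ submatrix has at most $s(ab^{1-1/s}+b)$ ones.*

**Theorem 2.2** (Sauer–Shelah; see [BLL+15]). *A set family of VC-dimension at most $d$ has at most $c^d+1$ distinct intersections with any set of size $c$.*

**Theorem 2.3** ([BLL+15]). *A hereditary graph class of unbounded VC-dimension contains all bipartite graphs, all co-bipartite graphs, or all split graphs.*

## 3 Certificates and Closures

Fix $k$ and write $\mathrm{cl}=\mathrm{cl}_k$. By Menger's theorem, $(u,v)\in\mathrm{cl}(G)$ if and only if $(u,v)\in G$ or $\kappa_{uv}(G)\ge k$. Thus $\mathrm{cl}$ is monotone, $G\subseteq \mathrm{cl}(G)$, and isolated nodes do not affect the closure.

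Also $\mathrm{cl}(\mathrm{cl}(G))=\mathrm{cl}(G)$. Indeed, if a path of $\mathrm{cl}(G)$ avoids a set of fewer than $k$ nodes, each of its arcs can be replaced by a path of $G$ avoiding that set.

**Lemma 3.1.** *A spanning subgraph $H\subseteq G$ is a $k$-certificate if and only if $G\subseteq\mathrm{cl}(H)$, equivalently $\mathrm{cl}(H)=\mathrm{cl}(G)$.*

*Proof.* Let $H$ be a certificate and $(u,v)\in G\setminus H$. Then $\kappa_{uv}(G)>\kappa_{uv}(H)$, which forces $\kappa_{uv}(H)\ge k$.

Conversely, let $G\subseteq\mathrm{cl}(H)$ and $\kappa_{st}(H)=\ell<k$. By Menger's theorem, some set $Z$ of $\ell$ elements meets every $s$–$t$ path of $H$. Each element is a node other than $s,t$ or is the arc $(s,t)$.

Take an arc $(x,y)$ of $G-Z$ that is missing from $H$. Then $H$ has $k$ internally disjoint $x$–$y$ paths, and one of them avoids $Z$. An $s$–$t$ path in $G-Z$ would therefore give one in $H-Z$. Hence $\kappa_{st}(G)\le\ell$. ∎

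Taking $Z$ to be an arc cut shows that $H$ also preserves arc-connectivity up to $k$, as proved in [CCLT26, Lemma 1.1].

A node set $X$ *bypasses* a pair $(u,v)$ if $G$ has $k$ internally disjoint $u$–$v$ paths, each with at least two arcs and with all internal nodes in $X$. This property is monotone in $X$ and does not depend on whether $u$ or $v$ lies in $X$.

**Observation 3.2.** *Suppose $u,v\in X$ and $X$ does not bypass $e=(u,v)$. If $e\in G$, then $e$ is critical in $G[X]$. If $e\notin G$, then $e\notin\mathrm{cl}(G[X])$.*

The first conclusion leads to Theorem 1.2 and the second to Theorem 1.1.

## 4 Streaming Algorithms for Strong Connectivity Certificates

Both algorithms compute the same subgraph and differ in how they store it. Since $n^{1/\log n}=2$, we may assume $p\le\log n$.

### 4.1 Filtering by Node Samples

Let $L=\lceil5\log n\rceil$ and fix numbers $6L\le r_1\le\dots\le r_p=n$. Before reading the stream, choose node sets $R_p,\dots,R_1$, starting with $R_p=V$.

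Given $R_i$ with $i\ge2$, put $s_i=r_{i-1}/(4L)\geq 1$. Let $\mu_i$ be the distribution on node sets that includes each node independently, with probability $s_i/r_i$ if it lies in $R_i$ and $s_i/n$ otherwise. Let $R_{i-1}$ be the union of $L$ independent samples from $\mu_i$.

Write $E_i$ for the set of pairs with an end in $R_i$.

> **Algorithm 1.** Set $H_0=\emptyset$. In pass $i=1,\dots,p$, learn
> $$F_i=(G\cap E_i)\setminus\mathrm{cl}(H_{i-1}),$$
> and set $H_i=H_{i-1}\cup F_i$. Output $H_p$.

By construction $G\cap E_i\subseteq\mathrm{cl}(H_i)$. As $E_p$ contains every pair, Lemma 3.1 shows that $H_p$ is a $k$-certificate.

For $i\ge 2$, call a pair *$i$-exposed* if $X\sim\mu_i$ bypasses it with probability at most $1/2$.

**Lemma 4.1.** *With high probability, both of the following hold.*

*(a) $|R_i|\le r_i$ for all $i$. In particular, $\mathbb E_{X\sim\mu_i}|X|\le2s_i$ for $i\ge2$.*

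*(b) For all $i\ge2$, every pair outside $\mathrm{cl}(H_{i-1})$ is $i$-exposed.*

*Proof.* Condition on $R_i$ with $|R_i|\le r_i$. Nodes join $R_{i-1}$ independently, and its expected size is at most $2Ls_i=r_{i-1}/2$. So $|R_{i-1}|>r_{i-1}$ has probability at most $e^{-L}$. This proves (a).

If a pair $e$ is not $i$-exposed, then $R_{i-1}$ bypasses it except with probability $2^{-L}\le n^{-5}$. Every arc of the bypassing paths has an end in $R_{i-1}$, so it lies in $\mathrm{cl}(H_{i-1})$. Hence
$$e\in\mathrm{cl}(\mathrm{cl}(H_{i-1}))=\mathrm{cl}(H_{i-1}).$$
A union bound over $e$ and $i$ proves (b). ∎

From now on, fix sets $R_i$ satisfying the lemma. For $X\sim\mu_i$, the events $u\in X$, $v\in X$ and "$X$ bypasses $(u,v)$" are independent. Thus every $i$-exposed pair $(u,v)\in E_i$ satisfies
$$\Pr[\,u,v\in X\text{ and }X\text{ does not bypass }(u,v)\,]\ \ge\ \theta_i:=\frac{s_i^2}{2r_in}. \tag{1}$$
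We will also use the identity
$$\frac{s_i}{\theta_i}=8Ln\,\frac{r_i}{r_{i-1}}. \tag{2}$$

### 4.2 Explicit Certificates

*Proof of Theorem 1.2.* Let $i\ge2$ and $X\sim\mu_i$. By Lemma 4.1(b), (1) and Observation 3.2, each arc of $F_i$ is a critical arc of $G[X]$ with probability at least $\theta_i$. Therefore
$$\theta_i|F_i|\le\tau\,\mathbb E|X|\le2\tau s_i .$$
By (2), $|F_i|\le16L\tau n\,r_i/r_{i-1}$. Also $|F_1|\le2nr_1$.

Choose $r_i=r_0(n/r_0)^{i/p}$ with $r_0=\max\{\tau,6L\}$. Then every $F_i$ has $\tilde O(\tau n(n/\tau)^{1/p})$ arcs.

During pass $i$, test whether each update lies in the fixed set $E_i\setminus\mathrm{cl}(H_{i-1})$. This takes one flow computation in the stored graph $H_{i-1}$. Feed the updates that pass the test to a sparse recovery sketch, which returns $F_i$. ∎

### 4.3 Compressed Certificates

Now let $G\in\mathcal C$ and $h=h_k(n)$. The set $F_i$ may have quadratic size. We show that it can nevertheless be described by a short list of closures of induced subgraphs. The algorithm never computes these closures from the stream. It only needs the list to exist.

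A *description* is a list $(X_1,C_1),\dots,(X_M,C_M)$, where $X_j\subseteq V$ and $C_j$ is the closure of a member of $\mathcal C$ on the node set $X_j$. It defines the set
$$D=\{(u,v):\ (u,v)\in C_j\text{ for every }j\text{ with }u,v\in X_j\}. \tag{3}$$
We encode an entry by listing $X_j$ and giving the index of $C_j$ among the $N_k(|X_j|)$ possibilities. This takes $O((|X_j|+1)(h+\log n))$ bits.

**Lemma 4.2.** *For each $i\ge2$, some description of at most*
$$\ell_i=O\Big(n\,\frac{r_i}{r_{i-1}}\,(h+\log n)\log^2n\Big)$$
*bits satisfies $F_i=(D\cap E_i)\setminus\mathrm{cl}(H_{i-1})$.*

*Proof.* Draw $M=\lceil L/\theta_i\rceil$ independent sets $X_j\sim\mu_i$ and put $C_j=\mathrm{cl}(G[X_j])$. This is a description because $\mathcal C$ is hereditary. Clearly $G\subseteq D$.

Let $e\in E_i\setminus G$ be $i$-exposed. By (1) and Observation 3.2, each entry excludes $e$ from $D$ with probability at least $\theta_i$. So with probability at least $1-n^2e^{-L}$, all such pairs are excluded. Then $D$ and $G$ agree on the $i$-exposed pairs of $E_i$. By Lemma 4.1(b), they agree on $E_i\setminus\mathrm{cl}(H_{i-1})$.

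By Markov's inequality, $\sum_j|X_j|\le4Ms_i$ with probability at least $1/2$. Hence both events occur for some choice of the sets. For that choice, (2) gives
$$\sum_j(|X_j|+1)\le5Ms_i=O(L^2n\,r_i/r_{i-1}),$$
and the bound on the length follows. ∎

*Proof of Theorem 1.1(a).* The read-only table tells us, for a size $m\le n$, an index and a pair, whether the pair belongs to the closure with that index. It depends only on $\mathcal C$, $k$ and $n$.

In pass 1, store one bit for each pair of $E_1$.

In pass $i\ge2$, each description of at most $\ell_i$ bits defines a candidate $(D\cap E_i)\setminus\mathrm{cl}(H_{i-1})$. The candidates are fixed before the pass, and $F_i$ is among them by Lemma 4.2. Using fresh randomness, maintain an $O(\ell_i)$-bit fingerprint of the updates that lie in $E_i\setminus\mathrm{cl}(H_{i-1})$. After the pass, enumerate the descriptions and compute each candidate's fingerprint pair by pair. Keep the first description that matches. With probability at least $1-n^{-3}$, its candidate equals $F_i$.

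These steps need membership tests for $H_i$ and $\mathrm{cl}(H_i)$, which we carry out recursively.

- Membership in $H_i$ reduces to (3) and to membership in $H_{i-1}$ and $\mathrm{cl}(H_{i-1})$.
- Membership in $\mathrm{cl}(H_i)$ is decided by augmenting paths, with membership queries to $H_i$. A family of internally disjoint paths has $O(n)$ arcs, so this takes $O(n\log n)$ bits per level of recursion.

At the end, test every pair and output those in $H_p$. Including all working space, the algorithm uses
$$O\Big(nr_1+\sum_{i\ge2}\ell_i+pn\log n\Big)$$
bits. Taking $r_i=r_0(n/r_0)^{i/p}$ with $r_0=\max\{h,6L\}$ makes this $\tilde O(hn(n/h)^{1/p})$. ∎

## 5 Lower Bounds

### 5.1 Lower Bounds through Counting

*Proof of Theorem 1.1(b).* Choose one input for each of the $N_k(n)$ closures. Fix the random bits so that the algorithm succeeds on at least two thirds of these inputs. The final memory state determines the output, and a correct output determines the closure by Lemma 3.1. So there are at least $2N_k(n)/3$ states.

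For the last assertion of the theorem, $\log N_k(n)=\tilde O(f(n))$ implies $h_k(n)=\tilde O(f(n)/n)$ by monotonicity. Apply part (a) with $p=\lceil\log n/\log\log n\rceil$. ∎

For many classes, the two bounds match at every $n$. Suppose $\mathcal C$ is closed under disjoint union, or under the *ordered join* that adds all arcs from one digraph to another. The latter is the operation behind the gadget-embedding tournaments of [CCLT26].

Under either operation, a path between two nodes of one part stays in that part. Hence $N_k(n)\ge N_k(m)^{\lfloor n/m\rfloor}$, and so $\log N_k(n)\ge nh_k(n)/2$ whenever $h_k(n)>1$. Every class with a single forbidden induced subgraph is closed under one of the two operations, because a graph or its complement is connected.

*Proof of the lower bound in Theorem 1.3.* Take $\Gamma\in\mathcal G$ on $[n]$ and orient every edge toward its larger end. Run $O(\log n)$ independent copies of the algorithm on these arcs. We recover $\Gamma$ from the memory states.

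For each $i$, consider $j=i+1,\dots,n$ in order. When we reach $j$, we know every neighbour $l$ of $i$ with $i<l<j$. Resume from the saved states and, for each such $l$, delete $(i,l)$ and insert $(l,i)$. The result is again an orientation of $\Gamma$.

All arcs leaving $i$ now end at nodes $\ge j$, and arcs leaving those nodes go to still larger nodes. Thus $i$ reaches $j$ if and only if $ij$ is an edge.

By majority vote and a union bound, all these queries are answered correctly with probability at least $2/3$. Fixing the random bits shows that the saved states have $\Omega(\log g(n))$ bits in total. ∎

### 5.2 Lower Bounds for Reachability

*Proof of the lower bound in Theorem 1.5(b).* In the index problem, Alice holds $x\in\{0,1\}^{m\times m}$ and sends one message to Bob, who holds $(i,j)$ and must output $x_{ij}$. The message needs $\Omega(m^2)$ bits [KN96].

Use nodes $s,t,a_1,\dots,a_m,b_1,\dots,b_m$. Alice inserts $(a_u,b_v)$ whenever $x_{uv}=1$. Bob inserts $(b_j,t)$. He also inserts a transitive tournament on $\{s,t,a_1,\dots,a_m\}$ whose order begins with $t$ and ends with $s,a_i$. The underlying graph is split. To make it co-bipartite instead, Bob adds a transitive tournament on the $b$-nodes that begins with $b_j$.

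In both versions, the only possible $s$–$t$ path is $s,a_i,b_j,t$. It exists if and only if $x_{ij}=1$. ∎

*Proof of Theorem 1.5(c).* Given any digraph, replace each node $v$ by an arc $(v^-,v^+)$, and each arc $(u,v)$ by $(u^+,v^-)$. This gives an oriented bipartite graph on twice as many nodes and preserves reachability. The transformation can be applied to the stream arc by arc. So the $n^{2-o(1)}$ lower bound of [CKP+21] for $o(\sqrt{\log n})$ passes applies. ∎

## 6 Applications to Hereditary Classes

### 6.1 Near-Linear Certificates

**Lemma 6.1.** *The heads of the critical arcs leaving a node can be partitioned into at most $2k-1$ independent sets. The same holds for the tails of the critical arcs entering it.*

*Proof.* Let $K$ be the set of heads of critical arcs leaving $v$. If $w\in K$ had $k$ in-neighbours in $K$, they would give $k$ two-arc paths from $v$ to $w$. Then $(v,w)$ would not be critical.

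So $G[K]$ has in-degrees at most $k-1$, and each of its subgraphs has average degree at most $2k-2$. Greedy colouring finishes the proof. The case of tails is symmetric. ∎

**Corollary 6.2.** *Suppose every induced subgraph of $G$ has a node whose neighbourhood has independence number at most $\beta$, where $\beta\geq 1$. Then $\tau_k(G)\le4k\beta$, and Theorem 1.2 uses $\tilde O((k\beta)^{1-1/p}n^{1+1/p})$ space.*

*Proof.* Such a node meets at most $2(2k-1)\beta$ critical arcs. Delete it and use induction, noting that the other critical arcs remain critical. ∎

One may always take $\beta=\alpha$. For chordal, claw-free and disk graphs one may take $\beta=1$, $2$ and $5$, respectively.

*Proof of Theorem 1.4.* (a) Every forest is an induced subgraph of a tree. So there are a tree $T$ with $t$ nodes and an integer $s$, depending only on $\mathcal F$, such that $G$ has no induced $T$ or $K_{s,s}$. Put $\Delta=2k(3st^2)^s$. By heredity, it suffices to show that $G$ has fewer than $4\Delta|V(G)|$ critical arcs.

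Suppose otherwise. Under a random bipartition of the nodes, each arc goes from the first side to the second with probability $1/4$. Choose a bipartition in which at least $\Delta|V(G)|$ critical arcs do so, and keep only these arcs. Repeatedly deleting nodes of degree below $\Delta$ leaves a nonempty bipartite graph $B$ of minimum degree at least $\Delta$. By Lemma 6.1, each neighbourhood $N_B(x)$ splits into at most $2k$ independent sets of $G$.

*Claim.* Let $x,y$ be nodes of $B$, possibly equal. Choose $x'\in N_B(x)$ and $y'\in N_B(y)$ independently and uniformly. Then $x',y'$ are equal or adjacent in $G$ with probability at most $1/t^2$.

To see this, consider the adjacency matrix between two independent sets of $G$. An all-one $s\times s$ submatrix would have disjoint row and column sets, and so would give an induced $K_{s,s}$. Theorem 2.1 therefore applies to every pair of parts of $N_B(x)$ and $N_B(y)$.

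Write $a=|N_B(x)|$ and $b=|N_B(y)|$. Summing over the parts and using concavity, the number of adjacent pairs is at most $s(a(2k)^{1/s}b^{1-1/s}+2kb)$. The probability in the claim is thus at most
$$s\Big(\frac{2k}{\Delta}\Big)^{1/s}+\frac{2ks}{\Delta}+\frac1\Delta\ \le\ 3s\Big(\frac{2k}{\Delta}\Big)^{1/s}=\frac1{t^2}.$$

Now choose a random homomorphism $\varphi:T\to B$. Map a root of $T$ to a node chosen proportionally to its degree in $B$. Map each child independently to a uniform neighbour of its parent's image. A given homomorphism has probability
$$\frac1{2|E(B)|}\prod_{v\in V(T)}\deg_B(\varphi(v))^{\,1-\deg_T(v)},$$
so the distribution does not depend on the root.

For distinct nonadjacent $u,v\in V(T)$, root $T$ at an inner node of the $u$–$v$ path. Condition on the images of all inner nodes of that path. Then $\varphi(u)$ and $\varphi(v)$ are distributed as in the claim. By a union bound, with positive probability no such pair has equal or adjacent images. Then $\varphi(T)$ is an induced copy of $T$, a contradiction.

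(b) Orient a bipartite graph from one side to the other. It then has no two-arc paths, so it equals its closure and is its own only certificate.

If $\mathcal F$ has no complete bipartite member, use a balanced complete bipartite graph. If $\mathcal F$ has no forest, use a bipartite graph with $\Omega(n^{1+\varepsilon})$ edges whose girth exceeds the order of every member of $\mathcal F$ [Erd59]. Both graphs are $\mathcal F$-free. ∎

In the last case all subgraphs are also $\mathcal F$-free, so compression does not help either: $\log N_k(n)=\Omega(n^{1+\varepsilon})$.

### 6.2 Reachability in One Pass

The *imbalance* of a node is its in-degree minus its out-degree.

**Lemma 6.3.** *The underlying graph and the imbalances of a digraph determine its transitive closure.*

*Proof.* Sum the imbalances over a set $S$. An edge of the cut contributes $1$ if it only enters $S$, and $0$ or $-1$ otherwise. Hence no arc leaves $S$ if and only if the sum equals the number of cut edges. Finally, $u$ reaches $v$ if and only if every such set containing $u$ also contains $v$. ∎

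*Proof of the upper bound in Theorem 1.3.* Keep the imbalances and a fingerprint of the underlying graph. The fingerprint identifies that graph in a read-only table of the $g(n)$ candidates. Then apply the test in Lemma 6.3 to all sets $S$. ∎

When the VC-dimension is bounded, decoding can be made efficient.

**Lemma 6.4.** *Fix $d\ge1$. Let $G'$ be an orientation of a graph of VC-dimension at most $d$ on $m\le n$ given nodes. One pass and $\tilde O(m^{2-1/(d+1)})$ space give a sketch from which a digraph with the transitive closure of $G'$ can be decoded. Decoding takes polynomial time and $\tilde O(m^2)$ working space, and fails with probability $O(n^{-5})$.*

*Proof.* Consider the adjacency matrix of the underlying graph, with ones on the diagonal. Let $c=\lceil m^{1/(d+1)}\rceil$ and $\lambda=\lceil8\log n\rceil$. Divide the columns into $\lceil m/c\rceil$ strips of width at most $c$. By Theorem 2.2, each strip has at most $c^d+1$ distinct rows. Keep:

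- $\lambda$ random parities of each row of each strip, using the same parity functions throughout a strip;
- $c^d+1+\lambda$ random parities of each column, using the same functions for all columns;
- the out-degrees of $G'$.

These data and the random bits fit in the stated space.

Except with probability $n^{-5}$, the row parities reveal exactly which rows are equal within each strip. The columns of a strip lie in the space of vectors over $\mathbb F_2$ that are constant on these classes of rows. This space has dimension at most $c^d+1$, so the column parity map is injective on it except with probability $2^{-\lambda}$. Gaussian elimination then recovers the matrix.

A flow computation finds an orientation with the recorded out-degrees. By Lemma 6.3, it has the transitive closure of $G'$. ∎

*Proof of Theorem 1.5(a).* By Theorem 2.3, $\mathcal G$ has VC-dimension at most some $d$. Divide the nodes into $O(\sqrt n)$ blocks of size $O(\sqrt n)$. Apply Lemma 6.4 to the subgraph induced by each two blocks. The total space is $\tilde O(n^{2-1/(2d+2)})$.

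The union of the decoded digraphs has the transitive closure of $G$. We search this union by decoding one sketch at a time, as needed. ∎

### 6.3 Reachability in Two Passes

*Proof of the upper bound in Theorem 1.5(b).* The bipartite members of $\mathcal G$ form a hereditary class. It omits a bipartite graph. It also omits the triangle, which is both split and co-bipartite. By Theorem 2.3 its VC-dimension is at most some $d$.

Let $m=\lceil n^{1/4}\rceil$ and divide the nodes into $\lceil n/m^3\rceil$ blocks of size at most $m^3$. In the first pass, store all arcs inside blocks. This takes $O(n^2/m)$ bits.

Any digraph with at least $m^2$ nodes has a directed path on $m$ nodes or an independent set of size $m$. The Gallai–Roy argument finds one in polynomial time. Take a maximal acyclic spanning subgraph, and label each node by the number of nodes on a longest path ending there. Nodes adjacent in the digraph get different labels. So either a label reaches $m$, or some label class has at least $m$ nodes.

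In each block, remove such paths and independent sets until fewer than $m^2$ nodes remain. There are $O(n/m)$ leftover nodes in total. In the second pass, keep:

1. all arcs with a leftover end;
2. for each removed path $P$ and each node $v\notin P$, the arc from $v$ to its earliest out-neighbour on $P$ and the arc to $v$ from its latest in-neighbour on $P$;
3. for each two removed independent sets $I,J$, the sketch of Lemma 6.4 for $G[I\cup J]$.

The lemma applies in item 3 because the underlying graph of $G[I\cup J]$ is a bipartite member of $\mathcal G$. Items 1 and 2 take $\tilde O(n^2/m)$ bits, and item 3 takes $\tilde O(n^2/m^{1/(d+1)})$ bits.

Every arc inside a block or with a leftover end is stored. Any other arc with an end on a removed path can be replaced by an arc from item 2 and a segment of that path. Every remaining arc is covered by item 3. So the stored arcs and the decoded digraphs together have the transitive closure of $G$. ∎

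### 6.4 Higher Connectivity

Bounds on closure entropy for reachability extend to every $k$.

**Lemma 6.5.** *Every hereditary class satisfies $h_k(n)=\tilde O(k\,h_1(n))$.*

*Proof.* Let $G$ be a member with $m\le n$ nodes. If $m\le k$, its adjacency matrix has at most $km$ bits, so assume $m>k$.

For each $(u,v)\notin\mathrm{cl}_k(G)$, fix a set of fewer than $k$ nodes that separates $u$ from $v$. A node sample of rate $1/(2k)$ contains $u,v$ and avoids this set with probability at least $1/(8k^2)$. Hence there are $O(k^2\log n)$ sets $X_j$, of total size $O(km\log n)$, such that this happens at least once for every such pair.

Define $D$ by (3) with $C_j=\mathrm{cl}_1(G[X_j])$. Then $G\subseteq D\subseteq\mathrm{cl}_k(G)$, and so $\mathrm{cl}_k(D)=\mathrm{cl}_k(G)$. The list defining $D$ takes $\tilde O(km\,h_1(n))$ bits. ∎

**Corollary 6.6.** *Let $\mathcal C$ consist of all digraphs whose underlying graph lies in a hereditary class $\mathcal G$.*

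*(a) If $\mathcal G$ has $2^{O(n\log n)}$ members on $[n]$, then $h_k(n)=\tilde O(k)$.*

*(b) If $\mathcal G$ omits a bipartite graph, then $h_k(n)=\tilde O(kn^{1-\varepsilon})$ for some $\varepsilon>0$. In particular, Theorem 1.1 gives a $k$-certificate in two turnstile passes and $\tilde O(\sqrt k\,n^{2-\varepsilon/2})$ space.*

*Proof.* By Lemma 6.5 we may take $k=1$. Part (a) follows from Lemma 6.3.

For (b), describe the transitive closure by the data of Section 6.3. In item 3, record the imbalances and the underlying graph directly. Encode the graph by listing the distinct rows of each strip and, for each row, an index into that list. This takes $O(n^{2-\varepsilon})$ bits overall, and Lemma 6.3 applies even with $2$-cycles. ∎

## 7 Algorithms in the CONGEST Model

### 7.1 Model and Problem Definitions

In CONGEST, nodes have $O(\log n)$-bit identifiers and initially know $n$ and their incident arcs. In each synchronous round, adjacent nodes may exchange $O(\log n)$ bits in both directions. Each node must learn a name for its SCC, or whether it is reachable from the sources.

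We describe the algorithm in terms of *propagation steps*. In one step, every node replaces its value by the minimum over itself and its in-neighbours, or over itself and its out-neighbours. Only neighbours in the same part of a given partition are used.

### 7.2 Capturing Short Cycles

**Lemma 7.1.** *Let $Q$ be a digraph with at most $n$ nodes and let $w\in\mathbb N$. With $O(w\log^4n)$ propagation steps, one can find disjoint node sets, each contained in an SCC. Any fixed closed walk with at most $w$ arcs lies within one of these sets with probability at least $1/2$.*

*Proof.* Let $J=\lceil3\log n\rceil+10$ and $K=\lceil16J\ln n\rceil$. We maintain a partition of the active nodes into *cells*. Initially all nodes are active and form one cell.

At level $j=1,\dots,J$, draw $\xi$ uniformly from $[K]$ and set
$$\rho=w\,(2(J-j)K+2\xi-1).$$
These radii decrease from level to level. Rank the nodes by a fresh uniformly random order.

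Let $B^-(x,\rho)$ and $B^+(x,\rho)$ be the in-ball and out-ball of radius $\rho$ around $x$ in the subgraph induced by its cell. Let $a(x)$ and $b(x)$ be their lowest-ranked nodes, which are found in $2\rho$ steps. Refine the cells according to $(a(x),b(x))$.

A new cell with $a(x)=b(x)$ lies in the SCC of that common node. It becomes inactive and is output. The total number of steps is $O(wJ^2K)=O(w\log^4n)$.

Fix a closed walk $W$ with at most $w$ arcs, and a node $x$ on it.

*The walk is rarely split.* While $W$ lies in one cell, every $y\in W$ satisfies
$$B^-(x,\rho-w)\subseteq B^-(y,\rho)\subseteq B^-(x,\rho+w).$$
So $a$ is constant on $W$ if the lowest-ranked node of the outer ball lies in the inner ball. Given $\rho$, this fails with probability
$$1-\frac{|B^-(x,\rho-w)|}{|B^-(x,\rho+w)|}\ \le\ \ln\frac{|B^-(x,\rho+w)|}{|B^-(x,\rho-w)|}.$$
The average over $\xi$ telescopes to at most $(\ln n)/K$. The same holds for $b$. Over all levels, $W$ is split with probability at most $2J(\ln n)/K\le1/8$.

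*The node $x$ rarely stays active.* At some level, fix the cells and $\rho$, and write $I=B^-(x,\rho)$ and $O=B^+(x,\rho)$. Let $I',O'$ be the balls of $x$ at the next level, taken to be empty if $x$ becomes inactive. Then $I'\subseteq I$ and $O'\subseteq O$.

The lowest-ranked node $c$ of $I\cup O$ is uniform in that set. Suppose $c\in I$ and $x$ stays active. Then $a(x)=c$, and $b(x)$ ranks above $c$. Every $y\in I'$ has the same two labels as $x$. Thus $c$ reaches $y$ within distance $\rho$ in the old cell, while $y$ does not reach $c$ within that distance.

This relation is asymmetric, so it holds for at most $|I|^2/2$ pairs $(c,y)\in I\times I$. The same argument applies to $O$. Hence the expected decrease of $|I|+|O|$ is at least
$$\frac{|I|^2+|O|^2}{2\,|I\cup O|}\ \ge\ \frac{|I|+|O|}{4}.$$
The quantity $|I|+|O|$ starts at most $2n$ and is at least $2$ while $x$ is active. So $x$ stays active throughout with probability at most $n(3/4)^{J-1}\le1/8$.

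To implement the random order, use random integers in $[n^3]$ and break ties by identifier. This changes the probabilities by $o(1)$. ∎

### 7.3 SCC Decomposition

*Proof of Theorem 1.6.* Shortest paths are induced. Hence every connected induced subgraph of the underlying graph has diameter less than $t$.

We maintain a partition of the nodes into *clusters*, initially singletons. Each cluster is connected and lies in an SCC. Contracting the clusters gives a digraph $Q$ with the same reachability as $G$. Connected induced subgraphs of $Q$ also have undirected diameter less than $t$, since the union of their clusters is connected in $G$.

In one *phase*, apply Lemma 7.1 to $Q$ with $w=4t$. Then merge each connected component of each output set into one cluster. The components are found in $O(t)$ further propagation steps. Any fixed closed walk with at most $4t$ arcs is contracted with probability at least $1/2$.

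*Long distances shrink.* Consider a shortest directed path in $Q$ with $d\ge2t$ arcs. It contains at least $d/(4t)$ arc-disjoint segments $x_0,\dots,x_{2t}$. The nodes of one segment induce a connected graph, so they contain an undirected $x_0$–$x_{2t}$ path $U$ with fewer than $t$ edges.

For every $i<2t$, some edge $x_ax_b$ of $U$ has $a\le i<b$. An edge with $b=a+1$ accounts for only one value of $i$. So for at least $t$ values of $i$, there is such an edge with $b\ge a+2$. It must be directed from $x_b$ to $x_a$, because the directed path is shortest. Then $(x_i,x_{i+1})$ lies on a cycle with at most $2t+1$ arcs.

Thus at least $d/4$ arcs of the path are each contracted with probability at least $1/2$. The expected distance after the phase is at most $7d/8$. Distances never increase, so after $O(\log n)$ phases all finite distances in $Q$ are below $2t$ with high probability.

*Finishing.* Reachability from any set now takes $2t$ propagation steps. Any two clusters in the same SCC lie on a closed walk with at most $4t$ arcs, so each further phase merges them with probability at least $1/2$. After $O(\log n)$ more phases, the clusters are exactly the SCCs with high probability.

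*Cost.* There are $O(t\log^5n)$ propagation steps in all. In a stream, one step takes one pass and $O(\log n)$ bits per node.

In CONGEST, one step takes one round between clusters and fewer than $t$ rounds of flooding within each cluster. The node of least identifier in each cluster chooses its rank. A leader in each connected component of the network chooses $\xi$. Both are broadcast in $O(t)$ rounds. The total is $O(t^2\log^5n)$ rounds.

Finally, an induced path with $2\alpha$ edges contains $\alpha+1$ independent nodes, so $t=2\alpha$ is valid. ∎
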